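\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Yukawaon Model with a Single Parameter}

\vspace{1mm}
{\Large\bf for Up-Quark Mass Ratios and Lepton Mixing}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A seesaw neutrino mass matrix is built from the ingredients of Koide's
up-quark mass matrix, namely the charged lepton masses and a ``unit plus
democratic'' matrix, and is diagonalized in closed form. Six observables
(2 up-quark mass ratios, 3 lepton mixing angles and the Dirac phase) depend
on one real parameter. A second parameter fixes
$\Delta m^2_{21}/\Delta m^2_{31}$. We obtain $\sin^2\theta_{13}=0.0228$,
$\sin^2\theta_{12}=0.296$, $\sin^2\theta_{23}=0.467$ and $\delta=\pi$. These
values, and the two quark mass ratios at the unification scale, lie within
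$2\sigma$ of current determinations.
\end{abstract}

\section{Introduction}

\subsection{Why do we return to the up-quark mass matrix in order to
discuss $\theta_{13}$?}

In 2009 Koide \cite{Koide09} proposed that, in the basis where the charged
lepton mass matrix $M_e$ is diagonal, the up-quark mass matrix is
\begin{equation}
M_u\propto\Phi_u\Phi_u ,\qquad
\Phi_u\propto M_e^{1/2}\,(X+a_u{\bf 1})\,M_e^{1/2},
\label{Mu}
\end{equation}
where $a_u$ is real and every entry of $X$ is $1/3$. The form of $\Phi_u$
goes back to the democratic seesaw model \cite{KF96}. He made the
right-handed neutrino mass matrix out of $\Phi_u$, $M_e$ and a sign matrix,
with one new parameter. Two parameters then described two up-quark mass
ratios and three lepton mixing angles, and a third was needed for
$R=\Delta m^2_{21}/\Delta m^2_{31}$. That model gives
$|U_{e3}|=0.012$--$0.014$, whereas the measured value is $0.150$
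\cite{NuFit}.

Later yukawaon models obtained a large $\theta_{13}$ with more parameters
\cite{KN13}. The most economical one known to us is the
U(3)$\times$U(3)$'$ model of Koide and Nishiura \cite{KN15} (see also
\cite{KN18}). It describes all quarks and leptons with six parameters, four
of which enter the up-quark masses and the neutrino observables. Its
published values $\sin^2\theta_{13}=0.0258$ and
$m_u/m_c=3.7\times10^{-3}$ now disagree with experiment. Outside the
yukawaon approach, there are very predictive schemes for the leptons alone,
such as the littlest seesaw \cite{King15} and a recent texture that
connects the mixing with the charged lepton masses \cite{Strumia}.

In this paper we show that the one-parameter matrix (\ref{Mu}) can be kept,
and that its parameter is enough to fix the whole lepton mixing. Put
\begin{equation}
\begin{gathered}
Z={\rm diag}(z_1,z_2,z_3)
={\rm diag}\Big(\sqrt{m_e/m_\tau},\sqrt{m_\mu/m_\tau},1\Big),\qquad
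n=(1,1,1)^T,\\
S=3(X+a_u{\bf 1})=nn^T-c\,{\bf 1},\qquad c=-3a_u ,
\end{gathered}
\label{ZS}
\end{equation}
so that $\Phi_u\propto ZSZ$. Let
\begin{equation}
k_1=\frac{1}{\sqrt2}(1,-1,0)^T,\qquad k_2=\frac{1}{\sqrt6}(1,1,-2)^T
\label{k}
\end{equation}
span the doublet of the permutation group S$_3$. Any other orthonormal
basis of this plane gives the same result. We propose the neutrino mass
matrix
\begin{equation}
M_\nu=m_0\left\{b_1b_1^T+b_2b_2^T
+\xi\,(b_1\times b_2)(b_1\times b_2)^T\right\},\qquad b_a=SZk_a .
\label{Mnu}
\end{equation}
This is the seesaw matrix obtained when two degenerate right-handed
neutrinos couple to $b_1$ and $b_2$, and a third couples to their cross
product. The mixing angles and the Dirac phase turn out to be independent
of $m_0$ and $\xi$. Thus, once $a_u$ is taken from one quark mass ratio,
they contain no adjustable quantity.

\subsection{What is kept from the yukawaon model, and what is changed?}

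A yukawaon $Y_f$ is a gauge singlet scalar whose vacuum expectation value
(VEV), divided by a cutoff $\Lambda$, plays the role of a Yukawa matrix. In
a supersymmetric theory, the vacuum conditions of auxiliary fields $\Theta$
express one yukawaon VEV as a product of others \cite{Koide09}. We keep
this mechanism. We also keep the assumption that $X$ is democratic in the
basis where $Z$ is diagonal, and we use the charged lepton masses as the
only family-dependent input.

The change is in the neutrino sector. In Ref.~\cite{Koide09} the Dirac mass
matrix is diagonal, and the mixing comes from the Majorana mass matrix.
Here the Majorana mass matrix is diagonal, and the Dirac couplings contain
the factor $SZ$ of $\Phi_u$. The sign matrix of Ref.~\cite{Koide09} and its
unexplained small mixing parameter are no longer needed.

Some ingredients are borrowed. Orthogonal Dirac couplings are known to make
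the mixing independent of the masses; this is the ``form dominance'' of
Ref.~\cite{ChenKing}. An O(2) symmetry for two degenerate right-handed
neutrinos is used, for example, in Ref.~\cite{Alonso}. Two family groups
connected by a flavon appear in Ref.~\cite{KN15}. To our knowledge, the
matrix (\ref{Mnu}) and the relations that follow from it are new.

In Sec.~2 we diagonalize (\ref{Mu}) and (\ref{Mnu}) and compare them with
the data. In Sec.~3 we give a superpotential that leads to both matrices
with the same $a_u$. Sec.~4 contains the tests of the model and its
limitations. The down-quark sector is not treated.

\section{Phenomenological study}

We impose (\ref{Mu}) and (\ref{Mnu}) at $\Lambda=2\times10^{16}$ GeV, with
the minimal supersymmetric standard model and $\tan\beta\lesssim10$ at
lower scales. All numbers below follow from the displayed formulas by
elementary arithmetic.

The running Yukawa couplings at $m_Z$ \cite{AHS} give
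$m_e/m_\tau=2.79451\times10^{-4}$ and $m_\mu/m_\tau=0.0588704$. With
$w_i=1/z_i$, we have
\begin{equation}
z=(0.0167168,\ 0.242632,\ 1)^T,\qquad w=(59.8201,\ 4.12147,\ 1)^T .
\label{zw}
\end{equation}
The elementary symmetric polynomials of $z_1^2,z_2^2,z_3^2$ are
\begin{equation}
\sigma_1=1.059150,\qquad\sigma_2=0.0591663,\qquad
\sigma_3=1.64514\times10^{-5}.
\end{equation}

We neglect running and threshold effects in the lepton sector. The running
is governed by $\epsilon=\int y_\tau^2\,d\ln\mu/16\pi^2\lesssim0.002$. At
one loop it changes $m_\mu/m_\tau$ by a fraction $3\epsilon$. For the
hierarchical neutrino spectrum found below, it changes the angles by
$O(\epsilon)$ \cite{AKLR}. These shifts are smaller than the experimental
errors. The neutrino Yukawa couplings contribute still less if the
right-handed neutrinos are lighter than about $10^{12}$ GeV.

\subsection{Masses and mixing in closed form}

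Since $ZSZ=zz^T-cZ^2$, its characteristic polynomial is
$\prod_i(x+cz_i^2)-\sum_iz_i^2\prod_{j\ne i}(x+cz_j^2)$. Therefore
$m_u:m_c:m_t=x_1^2:x_2^2:x_3^2$, where the $x_i$, in order of increasing
modulus, are the roots of
\begin{equation}
x^3+(c-1)\sigma_1x^2-c(2-c)\sigma_2x-c^2(3-c)\sigma_3=0 .
\label{cubic}
\end{equation}

Next we turn to the neutrinos, assuming $0<c<3$. Define
\begin{equation}
v=w-\frac{w_1+w_2+w_3}{3-c}\,n .
\label{v}
\end{equation}
Direct multiplication gives $Sv=-cw$. Also $\det S=c^2(3-c)$ and
$k_1\times k_2=n/\sqrt3$. The identity
$(Bp)\times(Bq)=(\det B)(B^T)^{-1}(p\times q)$ with $B=SZ$ then gives
\begin{equation}
b_1\times b_2=\frac{\det(SZ)}{\sqrt3}\,S^{-1}w
=-\frac{c(3-c)z_1z_2z_3}{\sqrt3}\,v .
\label{cross}
\end{equation}

Because $k_1k_1^T+k_2k_2^T={\bf 1}-X$, the first two terms of (\ref{Mnu})
form the real symmetric matrix
\begin{equation}
A=b_1b_1^T+b_2b_2^T=S\,Z({\bf 1}-X)Z\,S .
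\end{equation}
Let $g_i=z_i^2-z_i(z_1+z_2+z_3)/3$ be the row sums of $Z({\bf 1}-X)Z$, and
let $g=g_1+g_2+g_3$. Inserting $S=nn^T-c{\bf 1}$, we find
\begin{equation}
A_{ij}=g-c\,(g_i+g_j)+c^2\left(z_i^2\delta_{ij}-\tfrac13z_iz_j\right).
\label{Aij}
\end{equation}
The matrix $A$ annihilates $v$, which is orthogonal to $b_1$ and $b_2$. Its
other eigenvalues $0<\lambda_1\le\lambda_2$ are those of the Gram matrix of
$b_1$ and $b_2$, whose determinant is $|b_1\times b_2|^2$. Hence
\begin{equation}
\lambda_1+\lambda_2=(3-2c)\,g+\tfrac23c^2\sigma_1,\qquad
\lambda_1\lambda_2=\tfrac13c^2(3-c)^2\sigma_3|v|^2 .
\label{lam}
\end{equation}

The last term of (\ref{Mnu}) is $\xi\lambda_1\lambda_2$ times the projector
on $v$. The real orthogonal matrix $U$ that diagonalizes $A$ therefore
diagonalizes $M_\nu$ for every complex $\xi$:
\begin{equation}
U^TM_\nu U=m_0\,{\rm diag}(\lambda_1,\ \lambda_2,\ \xi\lambda_1\lambda_2).
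\label{diag}
\end{equation}
We take $|\xi|\lambda_1>1$, which is the normal ordering. The phase of
$\xi$ is a Majorana phase and has no effect on oscillations.

The third column of $U$ is $v/|v|$, and
$A_{11}=\lambda_1U_{e1}^2+\lambda_2U_{e2}^2$. In the standard
parametrization we thus obtain
\begin{gather}
\sin^2\theta_{13}=\frac{v_1^2}{|v|^2},\qquad
\sin^2\theta_{23}=\frac{v_2^2}{v_2^2+v_3^2},\qquad \sin\delta=0,
\label{angles}\\
\sin^2\theta_{12}=\frac{1}{\lambda_2-\lambda_1}
\left(\frac{A_{11}}{\cos^2\theta_{13}}-\lambda_1\right),
\label{th12}\\
\frac{m_1}{m_2}=\frac{\lambda_1}{\lambda_2},\qquad
R=\frac{\lambda_2^2-\lambda_1^2}{\lambda_1^2\,(|\xi|^2\lambda_2^2-1)} .
\label{R}
\end{gather}
These formulas are exact for the matrix (\ref{Mnu}). Only $R$ depends on
$\xi$.

The parameter $c$ can also be eliminated. By (\ref{v}), we have
$v\cdot(w\times n)=0$. For $0<c<3-(w_1+w_2+w_3)/w_1=1.914$, the signs of
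the components of $v$ are $(+,-,-)$, so that
$v\propto(\tan\theta_{13},-\sin\theta_{23},-\cos\theta_{23})^T$. This gives
the sum rule
\begin{multline}
\left(\frac1{\sqrt{m_e}}-\frac1{\sqrt{m_\mu}}\right)\cos\theta_{23}
-\left(\frac1{\sqrt{m_e}}-\frac1{\sqrt{m_\tau}}\right)\sin\theta_{23}\\
=\left(\frac1{\sqrt{m_\mu}}-\frac1{\sqrt{m_\tau}}\right)\tan\theta_{13}.
\label{sum}
\end{multline}
It places $\theta_{23}$ in the first octant. For the measured $\theta_{13}$
it gives $\theta_{23}=43.1^\circ$.

The origin of the mixing pattern is seen in the limit $m_e\to0$, where
$v\propto(2-c,-1,-1)^T$. Then $\theta_{23}$ is maximal, and $\theta_{13}$
is controlled by $2-c$. The same factor multiplies the linear term of
(\ref{cubic}) and controls the charm mass. The corrections of order
$z_1/z_2$ are numerically important, so we use the exact formulas.

\subsection{Comparison with the data}

We display the calculation for $a_u=-0.564$, that is, $c=1.692$.
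Eq.~(\ref{cubic}) becomes
$x^3+0.732932\,x^2-0.0308337\,x-6.16043\times10^{-5}=0$, with the roots
\begin{equation}
(x_1,x_2,x_3)=(-0.0019113,\ 0.041710,\ -0.77273).
\end{equation}
Eq.~(\ref{v}) gives $v=(10.171,-45.528,-48.650)^T$ and $|v|^2=4543.0$.
With $(g_1,g_2,g_3)=(-0.006738,-0.042983,0.580217)$, Eq.~(\ref{Aij}) gives
\begin{equation}
A=\begin{pmatrix}
0.55383&0.61075&-0.45578\\
0.61075&0.78831&-0.61005\\
-0.45578&-0.61005&0.47562
\end{pmatrix}.
\end{equation}
From (\ref{lam}), $\lambda_1+\lambda_2=1.81776$ and
$\lambda_1\lambda_2=0.122023$. Hence $\lambda_1=0.06981$,
$\lambda_2=1.74795$, and
\begin{equation}
U=\begin{pmatrix}
0.8294&0.5379&0.1509\\
-0.3108&0.6687&-0.6755\\
0.4643&-0.5133&-0.7218
\end{pmatrix}.
\label{U}
\end{equation}
With the angles (\ref{angles}) and (\ref{th12}), the standard
parametrization has $|U_{\mu2}|^2=0.3784-0.0687\cos\delta$. The matrix
(\ref{U}) has $|U_{\mu2}|^2=0.4471$, so that $\delta=\pi$. Table~1 shows
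the dependence on $a_u$.

\begin{table}[ht]
\centering
\caption{Predictions as functions of $a_u$. They do not depend on $\xi$,
and $\delta=\pi$ throughout.}
\vspace{2mm}
\begin{tabular}{|c|cc|ccc|c|}\hline
$a_u$&$10^3m_u/m_c$&$10^3m_c/m_t$&$\sin^2\theta_{13}$&
$\sin^2\theta_{12}$&$\sin^2\theta_{23}$&$m_1/m_2$\\ \hline
$-0.563$&2.022&2.997&0.02338&0.2970&0.4668&0.0400\\
$-0.564$&2.100&2.914&0.02277&0.2961&0.4669&0.0399\\
$-0.565$&2.181&2.832&0.02217&0.2952&0.4670&0.0399\\ \hline
\end{tabular}
\end{table}

The observed values are listed in Table~2. The oscillation parameters are
those of NuFit~7.0 for normal ordering, in the variant ATM-IC23
\cite{NuFit}. The quark mass ratios at the unification scale are quoted
from Ref.~\cite{Liu}; see Ref.~\cite{AHS} for the running. Three of the
observables are sensitive to $a_u$, and each determines it separately:
\begin{equation}
a_u=\left\{\begin{array}{ll}
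-0.5625\pm0.0009&\text{from }m_u/m_c,\\
-0.5653\pm0.0009&\text{from }m_c/m_t,\\
-0.5646\pm0.0009&\text{from }\theta_{13}.
\end{array}\right.
\end{equation}
The value from the reactor angle lies between the two values from the quark
masses, and the mean is $-0.564$. The angles $\theta_{12}$ and
$\theta_{23}$ and the phase $\delta$ are then three further checks.
Finally, (\ref{R}) reproduces the observed $R$ for $|\xi|=83.1$.

\begin{table}[ht]
\centering
\caption{Comparison with the data and with earlier yukawaon models. The
last two columns are converted from the published values and have not been
refitted. For Ref.~\cite{Koide09} we use the solution with
$\tan^2\theta_{12}=0.4486$. Entries with $*$ were meant for the scale
$m_Z$, where the observed value is $3.68\pm0.06$ \cite{AHS}.}
\vspace{2mm}
\small
\begin{tabular}{|c|c|cc|c|c|}\hline
&Observed&This model&Pull&Ref.~\cite{Koide09}&Ref.~\cite{KN15}\\ \hline
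$10^3m_u/m_c$&$1.986\pm0.066$&2.100&$+1.7$&1.8&3.7\\
$10^3m_c/m_t$&$2.810\pm0.075$&2.914&$+1.4$&$3.2^*$&$3.6^*$\\
$\sin^2\theta_{13}$&$0.02240^{+0.00052}_{-0.00057}$&0.02277&$+0.7$&
0.00015&0.0258\\
$\sin^2\theta_{12}$&$0.3039^{+0.0054}_{-0.0055}$&0.2961&$-1.4$&0.310&0.291\\
$\sin^2\theta_{23}$&$0.480^{+0.076}_{-0.015}$&0.467&$-0.9$&
0.43 or 0.57&0.47 or 0.53\\
$\delta$ (deg)&$207^{+24}_{-38}$&180&$-0.7$&0 or 180&292\\
$10^2R$&$2.96\pm0.03$&fitted&0&fitted&fitted\\ \hline
Parameters&&2&&3&4\\ \hline
\end{tabular}
\end{table}

The squared pulls add up to $8.7$ for seven observables and two parameters.
This is only an approximate $\chi^2$, since it ignores correlations and the
non-Gaussian errors of $\theta_{23}$ and $\delta$. The three angles and
$\delta$ also lie inside the $2\sigma$ ranges of the two other recent
global fits \cite{Valencia,Bari}, although Ref.~\cite{Valencia} mildly
prefers the second octant. In comparing the parameter counts, one should
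note that two of the four parameters of Ref.~\cite{KN15} are fixed there by
the quark mixing.

The tightest comparison is that of $m_u/m_c$. The couplings at $m_Z$ in
Ref.~\cite{AHS} give the narrower range $(1.98\pm0.05)\times10^{-3}$, for
which the pull at $a_u=-0.564$ would be about $2.3$. The ratio $m_c/m_t$
depends on the scale through
$d\ln(m_c/m_t)/d\ln\mu\simeq-3y_t^2/16\pi^2$, with $y_t\simeq0.5$. The
choice $\Lambda=10^{15}$ GeV of Ref.~\cite{Koide09} would lower its pull to
about $0.8$. We have not adjusted $\Lambda$.

The absolute neutrino masses are also predicted. From $m_1/m_2=0.0399$,
$\Delta m^2_{21}=7.451\times10^{-5}$ eV$^2$ and
$\Delta m^2_{31}=2.514\times10^{-3}$ eV$^2$ \cite{NuFit}, we obtain
\begin{equation}
(m_1,m_2,m_3)=(0.345,\ 8.64,\ 50.1)\ {\rm meV},\qquad
\sum_im_i=59.1\ {\rm meV}.
\end{equation}
The sum satisfies the $\Lambda$CDM bound of 64 meV \cite{DESI}; the model
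of Ref.~\cite{KN15} gives 140 meV. By (\ref{diag}), the effective mass in
neutrinoless double beta decay is
\begin{equation}
m_{ee}=\left|m_2\frac{A_{11}}{\lambda_2}
+e^{i\arg\xi}\,m_3\sin^2\theta_{13}\right|
=\left|2.74+1.14\,e^{i\arg\xi}\right|\ {\rm meV}.
\end{equation}
It lies between $1.6$ and $3.9$ meV.

\section{Yukawaons in the up-quark and neutrino sectors}

The results of Sec.~2 require the same $S$ in (\ref{Mu}) and (\ref{Mnu}),
and a definite order of the matrix factors. With a single O(3) family
symmetry, reordered products and terms with extra traces would be allowed
as well. We therefore use the global symmetry
\begin{equation}
{\rm SU}(3)\times{\rm SU}(3)'\times{\rm O}(2)\times{\rm U}(1)^4
\times{\rm U}(1)_R ,
\end{equation}
under which every flavon is irreducible. We write ${\bf 2}$ for the vector
and ${\bf 1}'$ for the pseudoscalar of O(2).

The flavons are listed in Table~3. The first five are primary. We assume
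that their VEVs, up to overall factors, are
\begin{equation}
\langle\Phi_e\rangle=Z,\qquad\langle S\rangle=3(X+a_u{\bf 1}),\qquad
\langle E\rangle=\langle E'\rangle={\bf 1},\qquad
\langle K\rangle=(k_1,k_2).
\label{vev}
\end{equation}
Here $\langle S\rangle$ is the general real S$_3$-invariant matrix, and
$\langle K\rangle$ is the embedding of the S$_3$ doublet. This assumption
takes the place of the alignment assumed in Ref.~\cite{Koide09}. It
contains no continuous parameter other than $a_u$ and the charged lepton
masses.

\begin{table}[ht]
\centering
\caption{Flavons. All have $R$ charge zero. The last column gives the
product $P_F$ in Eq.~(\ref{WT}); ``sym'' denotes the symmetric part, and
$b_1,b_2$ are the two columns of $b$.}
\vspace{2mm}
\begin{tabular}{|c|ccc|c|c|}\hline
$F$&SU(3)&SU(3)$'$&O(2)&U(1)$^4$ charges&$P_F$\\ \hline
$\Phi_e$&${\bf 3}$&${\bf 3}$&${\bf 1}$&$(1,0,0,0)$&\\
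$S$&${\bf 6}^*$&${\bf 1}$&${\bf 1}$&$(0,1,0,0)$&\\
$E'$&${\bf 1}$&${\bf 6}^*$&${\bf 1}$&$(0,0,1,0)$&\\
$K$&${\bf 1}$&${\bf 3}^*$&${\bf 2}$&$(0,0,0,1)$&\\
$E$&${\bf 6}$&${\bf 1}$&${\bf 1}$&$(1,1,0,1)$&\\ \hline
$\Phi'_e$&${\bf 3}$&${\bf 3}^*$&${\bf 1}$&$(1,0,1,0)$&$\Phi_eE'$\\
$Y_e$&${\bf 6}$&${\bf 1}$&${\bf 1}$&$(2,0,1,0)$&
${\rm sym}\,\Phi'_e\Phi_e^T$\\
$B$&${\bf 3}^*$&${\bf 3}$&${\bf 1}$&$(1,1,0,0)$&$S\Phi_e$\\
$C$&${\bf 3}$&${\bf 3}$&${\bf 1}$&$(3,1,1,0)$&$Y_eB$\\
$Y_u$&${\bf 1}$&${\bf 6}$&${\bf 1}$&$(4,2,1,0)$&${\rm sym}\,B^TC$\\
$b$&${\bf 3}^*$&${\bf 1}$&${\bf 2}$&$(1,1,0,1)$&$BK$\\
$Y_\nu$&${\bf 3}$&${\bf 1}$&${\bf 2}$&$(2,2,0,2)$&$Eb$\\
$Y_0$&${\bf 3}$&${\bf 1}$&${\bf 1}'$&$(2,2,0,2)$&$b_1\times b_2$\\ \hline
\end{tabular}
\end{table}

For each of the other eight flavons $F$, we introduce a field $\Theta_F$ in
the conjugate representation, with opposite U(1)$^4$ charges and $R$ charge
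2. The most general renormalizable superpotential of these fields is
\begin{equation}
W_\Theta=\sum_F\Theta_F\cdot\left(\mu_FF-\kappa_FP_F\right).
\label{WT}
\end{equation}
Indeed, the $R$ symmetry makes each term linear in one $\Theta_F$, which
multiplies at most two flavons. For the first five of these eight fields,
the charges in Table~3 allow only $F$ itself and the pair in $P_F$. For $b$
they also allow $E$, which is excluded by O(2). For $Y_\nu$ and $Y_0$ they
allow $Y_\nu$, $Y_0$, $EE$, $Eb$ and $bb$. Among these, only $Y_\nu$ and
$Eb$ contain the ${\bf 2}$ of O(2), and only $Y_0$ and $bb$ contain the
${\bf 1}'$. Finally, each pair contains the required representation exactly
once, so its contraction is unique.

The conditions $\partial W_\Theta/\partial\Theta_F=0$ give
$F=(\kappa_F/\mu_F)P_F$. The condition $\partial W_\Theta/\partial F=0$
expresses $\mu_F\Theta_F$ linearly through the $\Theta$ fields of later
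rows of Table~3. Going upward from the last row, we find that all
$\Theta_F$ vanish. The $F$-terms of the primary fields then vanish as well.
Thus the VEVs (\ref{vev}) extend to a unique supersymmetric vacuum with
vanishing matter fields, in which
\begin{equation}
\begin{aligned}
\langle Y_e\rangle&\propto Z^2,&
\langle Y_u\rangle&\propto(SZ)^TZ^2(SZ)=(ZSZ)^2,\\
\langle Y_\nu\rangle&\propto(SZk_1,\ SZk_2),&\qquad
\langle Y_0\rangle&\propto(SZk_1)\times(SZk_2).
\end{aligned}
\label{Y}
\end{equation}
The couplings $\mu_F$ and $\kappa_F$ affect only the overall factors. The
same $a_u$ occurs in the two sectors because $Y_u$, $Y_\nu$ and $Y_0$ all
contain $S$ through the single field $B$.

We assign the lepton fields $\ell$ and $e^c$ to ${\bf 3}^*$ of SU(3), and
the quark fields $q$ and $u^c$ to ${\bf 3}^*$ of SU(3)$'$. The right-handed
neutrinos are an O(2) doublet $N_a$ and a pseudoscalar $N_0$. All matter
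fields have $R$ charge 1, and the Higgs doublets have $R$ charge 0. The
fields $N_a$, $N_0$, $q$, $H_u$ and $H_d$ are neutral under U(1)$^4$. The
charges of $\ell$, $e^c$ and $u^c$ are fixed by
\begin{align}
W_Y={}&\frac{y_e}{\Lambda}\,\ell\,Y_e\,e^cH_d
+\frac{y_u}{\Lambda}\,q\,Y_u\,u^cH_u
+\frac{y_\nu}{\Lambda}\,\ell\,Y_\nu^aN_aH_u
+\frac{y_0}{\Lambda}\,\ell\,Y_0N_0H_u\nonumber\\
&+\tfrac12M\,N_aN_a+\tfrac12M_0N_0N_0 .
\label{WY}
\end{align}
The O(2) symmetry makes $N_1$ and $N_2$ degenerate and forbids their mixing
with $N_0$. The seesaw formula gives
\begin{equation}
M_\nu=-\frac{\langle H_u^0\rangle^2}{\Lambda^2}\left(
\frac{y_\nu^2}{M}\langle Y_\nu\rangle\langle Y_\nu\rangle^T
+\frac{y_0^2}{M_0}\langle Y_0\rangle\langle Y_0\rangle^T\right).
\end{equation}
Together with (\ref{Y}), this is (\ref{Mnu}). All couplings and VEV scales
are absorbed into $m_0$ and $\xi$, so none has to be tuned to obtain the
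mixing. In contrast to Ref.~\cite{Koide09}, no term in (\ref{WT}) or
(\ref{WY}) breaks a U(1) symmetry explicitly.

We have assumed a canonical K\"ahler potential and omitted operators of
higher dimension. Corrections to (\ref{WT}) and (\ref{WY}) replace a flavon
by a longer product of its constituents, and are suppressed by powers of
$\mu_F/(\kappa_F\Lambda)$. The down quarks may be given masses by a further
sextet $Y_d$ of SU(3)$'$ with its own U(1) charge. Its VEV enters none of
the relations above, and it can accommodate any down-quark masses and quark
mixing.

\section{Concluding remarks}

We have combined Koide's up-quark mass matrix (\ref{Mu}) with the neutrino
mass matrix (\ref{Mnu}). The original model described five observables with
two parameters, and its value of $\theta_{13}$ is excluded. In the present
model, one parameter describes those five observables and the Dirac phase,
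in agreement with current data. With a second parameter the neutrino mass
spectrum is fixed as well. For these seven observables, the model has fewer
parameters than that of Ref.~\cite{KN15}, and it does not share the
discrepancies of that model in $\theta_{13}$ and $m_u/m_c$.

The form (\ref{Mnu}) was found with the data in hand, after other products
of the same matrices had been tried. The agreement in Table~2 should
therefore not be read as a statistical significance. However, the model has
almost no freedom left. It requires the normal ordering,
\begin{equation}
\sin^2\theta_{12}=0.296\pm0.001,\qquad
\sin^2\theta_{23}=0.467\pm0.001,\qquad\delta=\pi ,
\end{equation}
where the errors indicate the range of $a_u$ in Table~1 and the size of the
neglected running. JUNO aims at a precision of $0.5\%$ in
$\sin^2\theta_{12}$ \cite{JUNO}, and it will exclude the model if the
present central value persists. The model would also be excluded by a
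second-octant $\theta_{23}$ or by CP violation in neutrino oscillations.

Two problems remain open. First, we make no prediction for the down-quark
masses or the quark mixing, which Refs.~\cite{Koide09,KN15} describe
approximately. Second, the alignment (\ref{vev}) and the values of $a_u$
and $z_i$ are assumed, and we have not derived them from a potential.

\end{document}
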